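# Level ordering of the $\Sigma NN$ system from two-body inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the order of the $\Sigma NN$ spin-isospin channels without selecting a potential model. For real two-body interactions, local or not, we derive an inequality linking the attraction in the $(I,S)=(1,1/2)$, $(0,1/2)$ and $(0,3/2)$ channels. For a wide class of local potentials, with all partial waves included, a $(0,1/2)$ level cannot lie below the $(1,1/2)$ one if the $\Sigma N$ $^1S_0(i=3/2)$ $t$-matrix carries at least $9/19$ of the attraction of the $^3S_1(i=1/2)$ one. The corresponding fraction for the $(1,3/2)$ level is $1/2$. Both constants are optimal. Explicit conditions on the well depths, independent of the shape of the local potentials, exclude binding in the three remaining channels.

PACS: 13.75.Ev, 21.45.-v, 21.80.+a

## I. INTRODUCTION

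The Hall A Collaboration has reported an excess of events $3.14\pm0.84$ MeV below the $\Sigma^0nn$ threshold in the $(e,e'K^+)$ reaction on tritium [1]. The reaction can populate both $I=0$ and $I=1$, so that the assignment of the peak depends on the theoretical order of the $\Sigma NN$ levels.

Fernández-Caramés, Valcarce, Garcilazo and González [2] solved the $S$-wave Faddeev equations with quark-model potentials. They obtained no bound state and two attractive channels, $(1,1/2)$ and $(0,1/2)$, the first being the more attractive. With $D$ waves included the order persists and an $I=1$ quasibound state appears near threshold [3,4]. Such a state is also found in Refs. [5]. Dover and Gal [6], on the other hand, expected the $I=0$ state to be the lowest. Afnan and Gibson [7] found an $I=0$ resonance with separable potentials, and later an $I=1$ pole close to it [8]. The $\Sigma^-nn$ system is unbound in the models of Refs. [2,9].

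Each of these results refers to particular interactions. The order found in Refs. [2–4] was explained by noting that more attractive two-body channels contribute to $I=1$ than to $I=0$. We will see that this is not sufficient, since all those channels can be attractive while the order is reversed.

In this work we prove a two-body criterion for the order and show that its constant cannot be improved. We use the Birman–Schwinger principle and the positivity of Schrödinger resolvents [10], together with the recoupling weights familiar from Refs. [5,6]. To exclude the other channels we give a spin-matrix form of the optimized Hall–Post method [11]. As in the first approach of Ref. [2], the ordering results concern the problem without the absorptive part of $\Sigma N\to\Lambda N$ conversion. We do not calculate widths.

In Sec. II we reduce the three-body problem to a variational principle. Section III contains the results and their proofs, and Sec. IV the conclusions.

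## II. FORMALISM

### A. The two-body interactions

Particle 1 is the $\Sigma$, of mass $M$, and particles 2 and 3 are nucleons of mass $m$. Let $\mathbf k$ and $\mathbf P$ be conjugate to $\mathbf r=\mathbf r_2-\mathbf r_3$ and $\mathbf R=\mathbf r_1-(\mathbf r_2+\mathbf r_3)/2$. Then

$$
T=\frac{P^2}{2\nu}+\frac{k^2}{m},\qquad \nu=\frac{2mM}{2m+M},\qquad \mu=\frac{mM}{m+M}, \tag{1}
$$

where $\mu$ is the $\Sigma N$ reduced mass. We assume isospin symmetry and pairwise forces. Until Sec. III D the forces depend on spin only through the total spin of the pair. The three-body spin $S$ is then conserved, and $J=S$ for $L=0$.

We label the $\Sigma N$ channels $(i,s)$ by

$$
A=(\tfrac12,1),\qquad B=(\tfrac32,0),\qquad C=(\tfrac32,1),\qquad F=(\tfrac12,0),
$$

and let $V_c$ be the interaction of the pair 12 in channel $c$. If $X$ exchanges the positions of the nucleons, the pair 13 interacts through $XV_cX$. The even $NN$ channels, $s=(1,0)$ and $t=(0,1)$, have interactions $v_s$ and $v_t$. The odd channels, $(1,1)$ and $(0,0)$, have a common interaction $v_o$, which vanishes in an $S$-wave calculation.

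All interactions are bounded self-adjoint operators. They may be nonlocal and may act in any number of partial waves. Since we work at fixed total energy $E$, they may also depend on the energy of the pair. This includes the real truncated $t$-matrix scheme of Ref. [2] whenever its equivalent $S$-wave potentials are bounded. We say that a channel has a level below $E$ if $H_{IS}-E$ has negative spectrum.

Until Sec. III D we assume that

$$
V_F\ge0,\qquad V_A,\ V_B,\ V_C\le V_F,\qquad v_t\le v_s . \tag{2}
$$

Thus $F$ is the most repulsive $\Sigma N$ channel, as the scattering lengths of Ref. [2] indicate, and the deuteron channel is at least as attractive as the $NN$ singlet. We also take $E<0$ strictly below the spectra of all the operators $T+V_c$ and $T+v_n$, that is, below every two-body threshold.

### B. The $\Sigma N$ subsystem

With $G_0=(T-E)^{-1}$, the $t$-matrices are defined by $(T+V_c-E)^{-1}=G_0-G_0t_cG_0$. We measure the attraction of each channel relative to $F$, and set

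$$
W_c=V_F-V_c\ge0,\qquad g=(T+V_F-E)^{-1},\qquad
\tau_c=W_c^{1/2}\bigl(1-W_c^{1/2}gW_c^{1/2}\bigr)^{-1}W_c^{1/2}. \tag{3}
$$

The inverse in Eq. (3) is bounded and positive because $E$ lies below the spectrum of $T+V_c$. The resolvent identity gives

$$
g\tau_cg=(T+V_c-E)^{-1}-g=G_0(t_F-t_c)G_0 . \tag{4}
$$

Our two-body criterion is that, for some $\eta>0$,

$$
t_F-t_B\ \ge\ \eta\,(t_F-t_A). \tag{5}
$$

Since the spectator momentum is arbitrary, this is a condition on the two-body $t$-matrices at pair energies not exceeding $E$. The operators $g$ and $G_0$ have dense range, so by Eq. (4) it is equivalent to $\tau_B\ge\eta\tau_A$.

We write $Y[\phi]=\langle\phi|Y|\phi\rangle$. For bounded $Y\ge0$ we define

$$
Y^{-1}[\phi]=\sup_\psi\{2\,\mathrm{Re}\langle\psi|\phi\rangle-Y[\psi]\},
$$

which may be infinite. It equals the least $\|f\|^2$ with $\phi=Uf$, for any $U$ such that $UU^\dagger=Y$. Taking $U_c=W_c^{1/2}(1-W_c^{1/2}gW_c^{1/2})^{-1/2}$ we obtain

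$$
q_c[\phi]\equiv\tau_c^{-1}[\phi]=W_c^{-1}[\phi]-g[\phi]. \tag{6}
$$

Condition (5) therefore reads

$$
q_B[\phi]\le q_A[\phi]/\eta . \tag{7}
$$

### C. The $\Sigma NN$ system

We expand the wave function in $NN$ channels, $\Psi=\sum_n\psi_n|n\rangle$. The Pauli principle requires $\psi_n=P_n\psi_n$, where $P_n=(1+X)/2$ for the even channels and $P_n=(1-X)/2$ for the odd ones. The two $\Sigma N$ pairs have equal expectation values, so that

$$
H_{IS}[\Psi]=\sum_nh_n[\psi_n]-2\sum_cW_c\Bigl[\sum_n\langle c|n\rangle\psi_n\Bigr],\qquad
h_n=T+v_n+V_F+XV_FX . \tag{8}
$$

The amplitudes $\langle c|n\rangle$ that we need are listed in Table I. They are products of the spin ($S=1/2$) and isospin ($I=1$) recouplings

$$
\begin{aligned}
|s_{12}{=}1\rangle&=\tfrac12\bigl(\sqrt3|0\rangle+|1\rangle\bigr), &
|s_{12}{=}0\rangle&=\tfrac12\bigl(|0\rangle-\sqrt3|1\rangle\bigr),\\
|i_{12}{=}\tfrac12\rangle&=\tfrac1{\sqrt3}\bigl(|0\rangle+\sqrt2|1\rangle\bigr), &
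|i_{12}{=}\tfrac32\rangle&=\tfrac1{\sqrt3}\bigl(|1\rangle-\sqrt2|0\rangle\bigr),
\end{aligned} \tag{9}
$$

where the kets on the right give the spin or isospin of the nucleon pair.

**TABLE I.** Recoupling amplitudes $\langle c|n\rangle$.

| $(I,S)$ | $c$ | $s=(1,0)$ | $t=(0,1)$ | $(1,1)$ | $(0,0)$ |
|---|---|---|---|---|---|
| $(1,1/2)$ | $A$ | $1/\sqrt2$ | $1/\sqrt{12}$ | $1/\sqrt6$ | $1/2$ |
| $(1,1/2)$ | $B$ | $1/\sqrt{12}$ | $1/\sqrt2$ | $-1/2$ | $-1/\sqrt6$ |
| $(0,1/2)$ | $A$ | $\sqrt3/2$ | | $1/2$ | |
| $(1,3/2)$ | $A$ | | $1/\sqrt3$ | $\sqrt{2/3}$ | |
| $(0,3/2)$ | $A$ | | | $1$ | |

Because $V_F\ge0$, each $h_n-E$ is strictly positive. Let $G_n=P_n(h_n-E)^{-1}$. By the Birman–Schwinger principle, $H_{IS}-E\ge0$ if and only if

$$
\sum_n2G_n\Bigl[\sum_c\langle n|c\rangle\phi_c\Bigr]\le\sum_cW_c^{-1}[\phi_c] \tag{10}
$$

for all functions $\phi_c$. We subtract $\sum_cg[\phi_c]$ from both sides and use $\sum_n\langle c|n\rangle\langle n|c'\rangle=\delta_{cc'}$. This leads us to define

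$$
K_n=2G_n-g,\qquad
\mathcal K_{IS}[\phi]=\sum_nK_n\Bigl[\sum_c\langle n|c\rangle\phi_c\Bigr], \tag{11}
$$

$$
\lambda_{IS}(E)=\sup\Bigl\{\mathcal K_{IS}[\phi]\ :\ \sum_cq_c[\phi_c]\le1\Bigr\}. \tag{12}
$$

The channel $(I,S)$ has a level below $E$ if and only if $\lambda_{IS}(E)>1$. When there is no level, $\lambda_{IS}$ measures how close the channel is to binding, as the Fredholm determinant does in Ref. [2]. Since $\lambda_{IS}$ is the positive part of the top of the spectrum of $U^\dagger\mathcal K_{IS}U$, it is continuous in $E$ for energy-independent forces.

From Eq. (2) we have $K_t\ge K_s$. Table I gives

$$
\mathcal K_{0,1/2}=\tfrac34K_s+\tfrac14K_o,\qquad \mathcal K_{0,3/2}=K_o . \tag{13}
$$

## III. RESULTS

We first show how to check condition (5), and then turn to the three-body system.

### A. The two-body subsystems

Suppose that $V_A\le0$ and $V_B\le\rho V_A$ with $0<\rho\le1$. Let $\kappa<1$ be an upper bound for the norm of $|V_A|^{1/2}G_0|V_A|^{1/2}$. Then, for every $V_F\ge0$, condition (5) holds with

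$$
\eta=\frac{\rho(1-\kappa)}{1-\rho\kappa}. \tag{14}
$$

To see this, first set $V_F=0$. Then $W_B^{-1}[\phi]\le W_A^{-1}[\phi]/\rho$ and $G_0[\phi]\le\kappa W_A^{-1}[\phi]$. Equation (6) gives $q_B\le q_A(1/\rho-\kappa)/(1-\kappa)$, which means $t_B\le\eta t_A$. For a general $V_F\ge0$ we have $(1-\eta)t_F\ge0$, and condition (5) follows.

Let the well-depth parameter $\sigma_c$ be the smallest nonnegative number for which $\sigma_cp^2/2\mu+V_c\ge0$, with $p$ the relative momentum. A two-body bound state requires $\sigma_c>1$. For attractive potentials of a common shape with $\sigma_B\le\sigma_A<1$, we may take $\rho=\sigma_B/\sigma_A$ and $\kappa=\sigma_A$. At every $E<0$ this gives

$$
\eta=\frac{\sigma_B(1-\sigma_A)}{\sigma_A(1-\sigma_B)}. \tag{15}
$$

As an illustration, consider square wells of radius $b=3.35$ fm. In the sign convention of Ref. [2] their scattering length is $a=b(\tan\xi/\xi-1)$, with $\xi=\pi\sqrt\sigma/2$. The values $a_B=3.16$ fm and $\mathrm{Re}\,a_A=4.65$ fm of that work correspond to $\sigma_B=0.536$ and $\sigma_A=0.630$, and hence to $\eta\simeq0.68$. If both wells are deepened by up to 30%, $\eta$ stays above $1/2$. This example does not verify the off-shell inequalities for the quark-model potentials themselves.

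### B. The two spin-1/2 channels

**Theorem 1.** *Under conditions (2) and (5),*

$$
\Bigl(54+\frac9\eta\Bigr)\lambda_{1,1/2}+10\,\lambda_{0,3/2}\ \ge\ 73\,\lambda_{0,1/2}. \tag{16}
$$

*In particular, suppose that $\lambda_{0,3/2}\le1$ and*

$$
\eta\ge\frac{9}{19-10\,\lambda_{0,3/2}} . \tag{17}
$$

*Then a $(0,1/2)$ level below $E$ implies a $(1,1/2)$ level below $E$. Both statements also hold separately for each total orbital angular momentum and parity.*

*Proof.* Take any $\phi$ with $q_A[\phi]\le1$. In the $(1,1/2)$ channel use the trial functions

$$
\phi_A=x\phi,\qquad \phi_B=\frac{x}{\sqrt6}\,\phi,\qquad \phi_C=0,\qquad x^2=\frac{6\eta}{1+6\eta}.
$$

By Eq. (7), $\sum_cq_c[\phi_c]\le x^2(1+1/6\eta)=1$. The squared amplitudes in the four $NN$ channels of Table I are $x^2(49,24,3,8)/72$. Using $K_t\ge K_s$ and Eq. (13),

$$
\lambda_{1,1/2}\ge\frac{x^2}{72}\bigl(73K_s[\phi]+11K_o[\phi]\bigr)
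=\frac{x^2}{54}\bigl(73\,\mathcal K_{0,1/2}[\phi]-10\,K_o[\phi]\bigr). \tag{18}
$$

Now $K_o[\phi]\le\lambda_{0,3/2}$ and $54/x^2=54+9/\eta$. Taking the supremum over $\phi$ gives Eq. (16).

Condition (17) is equivalent to $54+9/\eta\le73-10\lambda_{0,3/2}$. Hence $\lambda_{0,1/2}>1$ forces $\lambda_{1,1/2}>1$. The trial functions have the orbital quantum numbers of $\phi$, which proves the last assertion. ∎

Inequality (16) holds whether or not the system is bound. For $\eta=1$, the ordering requires only that the $(0,3/2)$ channel have no level below $E$.

The assumption of a common odd-state force can be removed at the price of a larger constant. The choice $\phi_A=x\phi$, $\phi_B=\sqrt{3/2}\,x\phi$, with $x^{-2}=1+3/2\eta$, has squared amplitudes $x^2(27,32,1,0)/24$. It does not involve the $(0,0)$ channel, and the same steps give

$$
\Bigl(18+\frac{27}\eta\Bigr)\lambda_{1,1/2}+14\,\lambda_{0,3/2}\ge59\,\lambda_{0,1/2}, \tag{19}
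$$

however repulsive that channel may be.

### C. Local potentials

For local potentials the $(0,3/2)$ term can be eliminated. In this subsection all interactions are energy-independent central potentials that vanish at infinity. In addition to Eq. (2) we assume

$$
v_o\ge0,\qquad v_o\ge v_s . \tag{20}
$$

This allows a repulsive core shared by even and odd states, with attraction in the even ones. No restriction is placed on the partial waves. We denote by $E_{IS}$ the bottom of the spectrum of $H_{IS}$.

**Theorem 2.** *Let condition (5) hold at an energy $E_*$ below the two-body thresholds.*

*(a) If $\eta\ge9/19$ and $E_{0,1/2}<E_*$, then $E_{1,1/2}\le E_{0,1/2}$. The inequality is strict if $\eta>9/19$.*

*(b) If $\eta\ge1/2$, $V_C=V_F$ and $E_{1,3/2}<E_*$, then $E_{1,1/2}\le E_{1,3/2}$.*

*(c) Neither $9/19$ nor $1/2$ can be replaced by a smaller number.*

*Proof.* Condition (5) at $E_*$ implies the same condition at every $E\le E_*$. Let $R_n=(h_n-E)^{-1}$, acting on functions of either exchange symmetry. By the Feynman–Kac formula [10], these resolvents have nonnegative kernels that decrease pointwise when the potential increases. Therefore

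$$
R_o,\qquad Z=R_oX,\qquad N_n=(R_n-R_o)(1+X)\quad(n=s,t)
$$

all have nonnegative kernels. Moreover $D=R_o-g$ is a nonpositive operator, because $XV_FX+v_o\ge0$. In terms of these operators,

$$
K_n=D+Z+N_n\quad(n=s,t),\qquad K_o=D-Z . \tag{21}
$$

(a) Let $E_{0,1/2}<E\le E_*$. Then inequality (10) fails, so for some $\phi$

$$
\bigl(R_o+\tfrac12Z+\tfrac34N_s\bigr)[\phi]>W_A^{-1}[\phi].
$$

Replacing $\phi$ by $|\phi|$ does not decrease the left side. It leaves the right side unchanged, since $W_A$ is local. We may thus take $\phi\ge0$, with $q_A[\phi]=1$ and $\mathcal K_{0,1/2}[\phi]>1$. For such a function $K_o[\phi]=D[\phi]-Z[\phi]\le0$, and Eq. (18) gives

$$
\lambda_{1,1/2}(E)>\frac{73\eta}{9+54\eta}\ge1 . \tag{22}
$$

Letting $E$ decrease to $E_{0,1/2}$ proves that $E_{1,1/2}\le E_{0,1/2}$. If $\eta>9/19$, the middle member of Eq. (22) exceeds 1. By continuity $\lambda_{1,1/2}(E_{0,1/2})>1$, so the inequality is strict.

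(b) Here $W_C=0$, and Table I gives $\mathcal K_{1,3/2}+g=R_o-\frac13Z+\frac13N_t$. Let $E_{1,3/2}<E\le E_*$. Taking absolute values as before, we find $\phi\ge0$ with $q_A[\phi]=1$ and

$$
\bigl(D+\tfrac13Z+\tfrac13N_t\bigr)[\phi]>1 .
$$

In the $(1,1/2)$ channel choose $\phi_A=\phi/2$ and $\phi_B=\sqrt{3/8}\,\phi$. For $\eta\ge1/2$ we have $\sum_cq_c[\phi_c]\le\frac14+\frac34=1$. The squared amplitudes are $(27,32,1,0)/96$, so that

$$
\lambda_{1,1/2}\ge\bigl(\tfrac58D+\tfrac{29}{48}Z+\tfrac9{32}N_s+\tfrac13N_t\bigr)[\phi]
\ge\bigl(D+\tfrac13Z+\tfrac13N_t\bigr)[\phi]>1 . \tag{23}
$$

The middle step uses $D[\phi]\le0$, $Z[\phi]\ge0$ and $N_s[\phi]\ge0$. This proves (b).

(c) Take $V_C=V_F=v_o=0$, $V_A=-W$ and $V_B=-\rho W$. Here $0<\rho<1$, and $W\ge0$ is continuous, of compact support, and deep enough for $P^2/2\nu-\frac23W(R)$ to have a bound state. Let

$$
v_s=v_t=\gamma^2v(\gamma r),
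$$

where $v\le0$ has compact support and binds two nucleons with ground-state energy $-\epsilon$. Conditions (2) and (20) hold for every $\gamma$, and we let $\gamma\to\infty$.

Let $Q$ project on the ground state of the nucleon pair, and let $V$ be the total $\Sigma N$ interaction. We have $\|V\|\le w\equiv2\max W$, and for any $\delta>0$

$$
V\ge QVQ-\delta Q-(w+w^2/\delta)(1-Q).
$$

On the range of $1-Q$, the rest of the Hamiltonian exceeds $-\gamma^2\epsilon$ by a gap proportional to $\gamma^2$. This lower bound, together with the variational upper bound, shows that $E_{IS}$ differs from the lowest energy of $QH_{IS}Q$ by an amount that tends to zero. The pair shrinks to a point, so the folded potential converges uniformly to $W(R)$. Hence

$$
E_{IS}+\gamma^2\epsilon\ \longrightarrow\ \inf\mathrm{spec}\,\bigl[P^2/2\nu-2\Gamma_{IS}W(R)\bigr]. \tag{24}
$$

By Table I, $\Gamma_{0,1/2}=3/4$, while $\Gamma_{1,1/2}$ is the larger eigenvalue of

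$$
\begin{pmatrix}7/12&\sqrt{\rho/6}\\ \sqrt{\rho/6}&7\rho/12\end{pmatrix}.
$$

This eigenvalue is below $3/4$ exactly when $\frac16(\frac34-\frac7{12}\rho)>\frac16\rho$, that is, when $\rho<9/19$. In that case $E_{0,1/2}<E_{1,1/2}$ for large $\gamma$.

Choose $E_*$ between $E_{0,1/2}$ and the threshold $-\gamma^2\epsilon$. We may take $\kappa=\max W/|E_*|$, which tends to zero. By Eq. (14), condition (5) then holds with $\eta$ as close to $\rho$ as we wish. Thus (a) fails for every $\eta<9/19$.

For (b) we repeat the construction with $v_s=0$. Now $\Gamma_{1,3/2}=1/3$ and $\Gamma_{1,1/2}=1/12+\rho/2$, and the order is reversed for every $\rho<1/2$. ∎

In the first counterexample the channels $A$, $B$, $s$ and $t$ are all attractive, and yet the $I=0$ state is the lower one. The orders expected in Refs. [2] and [6] are therefore both possible. The second can occur, within this class, only if condition (5) fails at $\eta=9/19$.

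Part (a) also gives information above the $\Sigma d$ threshold. If the other pairs are unbound, we may apply it with $v_t$ replaced by $v_s$, and then $E_*$ can approach zero. When condition (5) holds up to that energy, any bound $(0,1/2)$ state is accompanied by a $(1,1/2)$ state at least as deep, even without the extra attraction of the deuteron.

### D. The $I=2$ and $(0,3/2)$ channels

We now drop conditions (2), (5) and (20), and assume only that the $\Sigma N$ potentials are local. For $I=2$ they may contain a tensor force, and the $NN$ force may contain tensor, spin-orbit and nonlocal terms. The nucleon pair has isospin 1. We define $\sigma_e$ and $\sigma_o$ as the well-depth parameters of its singlet-even and triplet-odd states. For a free parameter $z\ge0$, let

$$
\omega=\frac{\nu}{\mu}\frac{\sigma_B}{(1+z/2)^2},\qquad
\omega'=\frac\nu\mu\,\sigma_C,\qquad \zeta^2=\frac{m z^2}{2\nu},
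$$

$$
\begin{aligned}
\alpha_0&=1-\tfrac12\omega-\tfrac32\omega', & \beta_0&=1-\sigma_e-\tfrac12\omega\zeta^2,\\
\alpha_1&=1-\tfrac32\omega-\tfrac12\omega', & \beta_1&=1-\sigma_o-\tfrac32\omega\zeta^2 .
\end{aligned} \tag{25}
$$

**Theorem 3.** *(a) Suppose that, for some $z$, the four numbers in Eq. (25) are nonnegative, $\omega'\le1/2$, and $\alpha_0\beta_1\ge3\omega^2\zeta^2$. Then there is no $I=2$ state of negative energy, for any $J^P$.*

*(b) For central forces with $\sigma_o\le1$, there is no $(0,3/2)$ state of negative energy, for any $L$, if*

$$
\sigma_A\le\frac{\mu}{2\nu}\Bigl[1+\sqrt{\nu(1-\sigma_o)/2m}\Bigr]^2 . \tag{26}
$$

*Proof.* The operator $(\mathbf P-z\mathbf k)/(1+z/2)$ is the momentum conjugate to $\mathbf r_{12}=\mathbf R-\mathbf r/2$ at fixed $\mathbf r+z\mathbf R$. A local potential therefore satisfies

$$
V_c\ge-\frac{\sigma_c}{2\mu}\,\frac{(\mathbf P-z\mathbf k)^2}{(1+z/2)^2}. \tag{27}
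$$

For the pair 13 the sign of $\mathbf k$ is reversed. We use Eq. (27) with the given $z$ in channel $B$, and with $z=0$ in channel $C$. Let $\mathbf Y=\sqrt{2\nu/m}\,\mathbf k$, and let $\Pi_s^{ij}$ project the pair $ij$ on spin $s$. Then

$$
\begin{aligned}
2\nu H\ \ge\ & P^2+Y^2\bigl(1-\sigma_e\Pi_0^{23}-\sigma_o\Pi_1^{23}\bigr)-\omega'P^2\bigl(\Pi_1^{12}+\Pi_1^{13}\bigr)\\
&-\omega\bigl[(\mathbf P-\zeta\mathbf Y)^2\,\Pi_0^{12}+(\mathbf P+\zeta\mathbf Y)^2\,\Pi_0^{13}\bigr].
\end{aligned} \tag{28}
$$

The right side conserves the total spin, even if $H$ does not. For $S=3/2$ it equals $(1-2\omega')P^2+(1-\sigma_o)Y^2\ge0$. For $S=1/2$, in the basis $s_{23}=0,1$ of Eq. (9), it is

$$
\begin{pmatrix}
\alpha_0P^2+\beta_0Y^2 & -\sqrt3\,\omega\zeta\,\mathbf P\!\cdot\!\mathbf Y\\
-\sqrt3\,\omega\zeta\,\mathbf P\!\cdot\!\mathbf Y & \alpha_1P^2+\beta_1Y^2
\end{pmatrix}.
$$

The diagonal entries are nonnegative, and the determinant is at least $(\alpha_0\beta_1-3\omega^2\zeta^2)P^2Y^2\ge0$. This proves (a).

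In the $(0,3/2)$ channel only $V_A$ acts between the $\Sigma$ and the nucleons. Choosing $z$ so that $\zeta^2=1-\sigma_o$, Eq. (27) gives

$$
2\nu H\ge\Bigl[1-\frac{2\nu\sigma_A}{\mu(1+z/2)^2}\Bigr]\bigl(P^2+\zeta^2Y^2\bigr),
$$

which is nonnegative under condition (26). ∎

Part (b) is the spin-independent argument of Refs. [11], applied to this channel. Part (a) needs the matrix form, because the nearly bound singlet pair has almost no kinetic energy to spare.

For the Nijmegen II, Reid 93 and AV18 potentials, binding two neutrons requires an enhancement factor of at least 1.080 in the $^1S_0$ wave and at least 3.89 in the $P$ waves [12]. Accordingly we take $\sigma_e=0.93$ and $\sigma_o=0.26$. Table II lists two sets of $\Sigma N$ well depths that satisfy part (a). Smaller depths satisfy it as well. In particular, for a repulsive triplet force, $\Sigma^-nn$ is unbound for every local singlet potential with $\sigma_B\le0.78$.

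**TABLE II.** The conditions of Theorem 3(a) for $M/m=1.27$, $z=0.57$, $\sigma_e=0.93$ and $\sigma_o=0.26$.

| $\sigma_B$ | $\sigma_C$ | $\omega'$ | $\alpha_0$ | $\alpha_1$ | $\beta_0$ | $\beta_1$ | $\alpha_0\beta_1$ | $3\omega^2\zeta^2$ |
|---|---|---|---|---|---|---|---|---|
| 0.78 | 0 | 0 | 0.672 | 0.016 | 0.001 | 0.534 | 0.359 | 0.270 |
| 0.70 | 0.14 | 0.194 | 0.414 | 0.020 | 0.008 | 0.555 | 0.230 | 0.217 |

Condition (26) holds for $\sigma_A\le0.94$ if $\sigma_o=0$, and for $\sigma_A\le0.84$ if $\sigma_o=0.26$. The square wells of Sec. III A meet all these bounds, even when deepened by 30%.

### E. The effect of conversion

The $I=2$ states do not couple to $\Lambda NN$, so Theorem 3(a) is unaffected by conversion. In the other channels, conversion may be represented by adding a bounded absorptive term $-i\mathcal W$, with $\mathcal W\ge0$. Taking the expectation value in an eigenstate shows that every complex eigenvalue $\mathcal E$ satisfies $\mathrm{Re}\,\mathcal E\ge E_{IS}$. Theorem 3(b) therefore also excludes quasibound states with $\mathrm{Re}\,\mathcal E<0$.

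A strict order between isolated levels survives sufficiently weak absorption, by continuity of the eigenvalues. We have not proved an ordering of the complex poles at the physical conversion strength.

## IV. CONCLUSIONS

We have derived the order of the $\Sigma NN$ levels, previously obtained numerically for individual models, from inequalities on the two-body interactions. For local or nonlocal forces the comparison of the two spin-1/2 channels is governed by Eq. (16). For the local potentials of Sec. III C, the $(0,1/2)$ state cannot bind before the $(1,1/2)$ state when $\eta\ge9/19$. If the two repulsive $\Sigma N$ channels are equal, the same is true of the $(1,3/2)$ state when $\eta\ge1/2$. Both numbers are optimal.

The $I=2$ and $(0,3/2)$ channels are unbound under the well-depth conditions of Theorem 3. When the hypotheses of Theorems 2 and 3 hold together, a $\Sigma NN$ ground state below $E_*$ is thus attained in the $(1,1/2)$ channel, whatever the radial shapes of the potentials. Whether this state is bound, and its width, still depend on the model.

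## REFERENCES

[1] B. Pandey *et al.*, Phys. Rev. C **105**, L051001 (2022).

[2] T. Fernández-Caramés, A. Valcarce, H. Garcilazo, and P. González, Phys. Rev. C **73**, 034004 (2006).

[3] H. Garcilazo, T. Fernández-Caramés, and A. Valcarce, Phys. Rev. C **75**, 034002 (2007); H. Garcilazo, A. Valcarce, and T. Fernández-Caramés, Phys. Rev. C **76**, 034001 (2007).

[4] H. Garcilazo and A. Valcarce, arXiv:2211.13970.

[5] Y. Koike and T. Harada, Nucl. Phys. A **611**, 461 (1996); T. Harada and Y. Hirabayashi, Phys. Rev. C **89**, 054603 (2014).

[6] C. B. Dover and A. Gal, Phys. Lett. B **110**, 433 (1982).

[7] I. R. Afnan and B. F. Gibson, Phys. Rev. C **47**, 1000 (1993).

[8] B. F. Gibson and I. R. Afnan, EPJ Web Conf. **271**, 02004 (2022).

[9] R. K. Bhaduri, Y. Nogami, and W. van Dijk, Nucl. Phys. B **1**, 269 (1967); H. Garcilazo, J. Phys. G **13**, L63 (1987).

[10] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. IV (Academic, New York, 1978); B. Simon, *Functional Integration and Quantum Physics* (Academic, New York, 1979).

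[11] J.-M. Richard and S. Fleck, Phys. Rev. Lett. **73**, 1464 (1994); S. Moszkowski *et al.*, Phys. Rev. A **62**, 032504 (2000). For an application to neutral hypernuclei see J.-M. Richard, Q. Wang, and Q. Zhao, arXiv:1404.3473.

[12] R. Lazauskas and J. Carbonell, Phys. Rev. C **71**, 044004 (2005), Table I.
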